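\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\w}{\omega}
\newcommand{\B}{\mathcal B}
\newcommand{\Di}{\mathcal D}
\newcommand{\Hc}{H_{\rm cr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Size-independent transient stability of power grids\\ with market dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the region of attraction of a large power network, described by the flux-decay model and coupled to a primal-dual pricing mechanism. The classical energy method compares the energy of the entire network with a single critical value, so the deviation per bus that it certifies vanishes as the number $n$ of buses grows. We prove a local energy criterion in which this critical value is available around every bus at the same time. If every bus has $O(r^2)$ buses within $r$ hops, it follows that the region of attraction contains a maximum-norm ball whose radius is independent of $n$. No relation between inertia, damping and controller gains is required. Such a network also survives any number of well-separated simultaneous faults, provided that each of them passes the classical test on its own. Finally, the exponent two is shown to be sharp: for every $d>2$ there are networks with $O(r^d)$ growth in which a perturbation of size $n^{-c}$ causes a pole slip.
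\end{abstract}

\section{Introduction}
\IEEEPARstart{W}{hen} electricity prices are updated in real time, the market and the machines form one dynamical system. Stegink, De Persis and van der Schaft \cite{SPS} wrote this system in port-Hamiltonian form and proved that it converges to the welfare-optimal dispatch for all controller gains. Their result is local, and they leave the region of attraction as an open problem.

The standard tool for this problem is the direct method, which declares a state safe if its energy is below a critical value. For large networks the method has a basic defect. The energy is a sum over all buses, whereas the critical value is the energy needed to overload a single line. A deviation of size $\varepsilon$ at each of $n$ buses is therefore certified only if $\varepsilon=O(n^{-1/2})$. Likewise, two harmless faults at opposite ends of a continent may fail the test when they occur together.

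The aim of this paper is to decide whether this loss belongs to the method or to the grid. The answer depends on the dimension of the network, measured by the growth of its balls. Up to dimension two, the guaranteed region of attraction does not shrink as the network grows. In every higher dimension, arbitrarily small perturbations can destroy synchronism.

\subsection{Literature review}
Energy methods for multi-machine systems are classical \cite{WW,Chiang}. Larger estimates are obtained from families of Lyapunov functions in \cite{VT}, and critical energies are computed by convex optimization in \cite{VT,Chertkov}. Explicit estimates for swing equations on connected graphs are given in \cite{CL}. All these certificates bound a sum over the whole network. Estimates of a different type are known for strongly overdamped machines \cite{DB} and for all-to-all coupling with small inertia \cite{CDHR}, in models without voltage or price dynamics. The idea of monitoring local energies goes back at least to the individual-machine energy functions of \cite{MFV}.

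The effect of size and dimension on linear consensus networks is studied in \cite{BJMP,TBS}. Size-independent maximum-norm bounds for nonlinear networks are derived in \cite{BK} from a small-gain condition on individually stable subsystems, whereas here no bus has an absolute angle reference. Localized perturbations of first-order oscillators on infinite graphs are treated in \cite{Bram}.

Closest in spirit is the work of Gallay and Slijep\v{c}evi\'c \cite{GS} on dissipative partial differential equations. They bound the energy flux in terms of the dissipation, and deduce that in dimension at most two trajectories approach the set of equilibria on average in time. Transient stability requires a bound at every line and every instant, relative to one prescribed equilibrium.

Several of our tools are borrowed. We use exponential weights as in heat kernel theory \cite{Davies}, time-weighted multipliers as for damped waves \cite{Mats}, cross terms that make a Lyapunov function strict \cite{Villani,WPM}, and relative energy \cite{Daf}. The counterexample builds on Epstein's observation that a passive RC circuit can have voltage gain above one \cite{Epstein}.

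\subsection{Main contributions}
\subsubsection{Local energy criterion}
Theorem \ref{thm:local} holds on arbitrary meshed networks of bounded degree. It certifies a state whose energy around each bus is below the classical critical value and whose displacement is small on large scales. Its constants are independent of the network, and it contains the classical criterion as a limiting case.

\subsubsection{Size-independent region of attraction}
If balls of radius $r$ contain $O(r^d)$ buses, $d\ge2$, the region of attraction contains a maximum-norm ball of radius $c\,n^{1/d-1/2}$ (Theorem \ref{thm:radius}). For $d=2$ the radius, the peak deviations and a bound on the rate of frequency restoration are all independent of $n$. To our knowledge this is the first such result for underdamped multi-machine models on general graphs.

\subsubsection{Simultaneous faults}
For $d=2$, arbitrarily many faults that each use almost the full critical energy are survived, provided they are a fixed distance apart (Theorem \ref{thm:faults}).

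\subsubsection{Critical dimension}
For every $d>2$ there are networks in which a perturbation of size $n^{-c}$ causes a pole slip (Theorem \ref{thm:sharp}). A size-independent guarantee for all networks with growth exponent $d$ thus holds if and only if $d\le2$.

Section \ref{sec:prel} introduces the model and Section \ref{sec:local} proves the local criterion. Section \ref{sec:dim} derives the three results on dimension, and Section \ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prel}
\subsection{Notation}
The Euclidean and maximum norms are written $|\cdot|$ and $|\cdot|_\infty$. A number $\Lambda\ge1$ bounds the local data of the system. The letters $c$ and $K$ denote positive constants that may change from line to line. They depend only on $\Lambda$ and, where it occurs, on $d$. We write $a=O(b)$ for $|a|\le Kb$.

\subsection{Power network and market model}
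We use the closed-loop system of \cite[Section III]{SPS}. The physical graph and the communication graph are connected graphs on the same $n$ buses, with incidence matrices $D$ and $D_c$. The hop distance in their union is denoted by $\dist$. Let $\delta$ be the voltage angles, $\eta=D^T\delta$ the line angles, $E$ the transient voltages, and $q=(\eta,E)$. The magnetic energy is
\[
W(q)=\sum_{i}\frac{(E_i-E_{fi})^2}{2X_i}+\sum_{k=(i,j)}\frac{B_k}{2}\left(E_i^2+E_j^2-2E_iE_j\cos\eta_k\right).
\]
Here $B_k$ are the line susceptances, $E_{fi}$ the excitation voltages, and $X_i$ the differences between synchronous and transient reactance. The flow on line $k=(i,j)$ is $\partial W/\partial\eta_k=B_kE_iE_j\sin\eta_k$. With frequency deviations $\w$, generation $P_g$, demand $P_d$, prices $\lambda$ and virtual flows $v$, the dynamics is
\begin{equation}\label{eq:model}
\begin{aligned}
\dot\delta&=\w, & \tau_g\dot P_g&=-\nabla C(P_g)+\lambda-\w,\\
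M\dot\w&=-D\nabla_\eta W-A\w+P_g-P_d,\quad & \tau_d\dot P_d&=\nabla U(P_d)-\lambda+\w,\\
\dot E&=-R_q\nabla_EW, & \tau_v\dot v&=-D_c^T\lambda,\\
&& \tau_\lambda\dot\lambda&=D_cv-P_g+P_d .
\end{aligned}
\end{equation}
At an equilibrium, $\bar\w=0$ and $(\bar P_g,\bar P_d)$ maximizes the social welfare $U(P_d)-C(P_g)$ subject to power balance.

\begin{assumption}\label{as:data}
Each bus has at most $\Lambda$ incident edges in the two graphs together. The matrices $M,A,R_q,\tau_g,\tau_d,\tau_v,\tau_\lambda$ are diagonal. Their diagonal entries and the numbers $B_k,X_i,E_{fi}$ lie in $[\Lambda^{-1},\Lambda]$. Moreover $C=\sum_iC_i(P_{gi})$ and $U=\sum_iU_i(P_{di})$, with $C_i'',-U_i''\in[\Lambda^{-1},\Lambda]$ and $|C_i'''|,|U_i'''|\le\Lambda$.
\end{assumption}

The equation for $E$ is affine in $E$ with bounded coefficients, and the other equations grow at most linearly in the remaining variables. Hence solutions exist for all $t\ge0$. Below, the coordinates $q_\alpha$ of $q$ and the terms $W_\alpha$ of $W$ are both indexed by the buses and lines $\alpha$.

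\begin{assumption}\label{as:well}
There is an equilibrium with $\bar\eta=D^T\bar\delta$ and $|\bar E|_\infty\le\Lambda$, and a box
$\B=\{q:|q_\alpha-\bar q_\alpha|\le\rho_\alpha\text{ for all }\alpha\}$ with $\rho_\alpha\in[\Lambda^{-1},\Lambda]$, such that all $q\in\B$ satisfy $|\eta|_\infty\le\pi$ and
\begin{equation}\label{eq:mono}
(q-\bar q)^T(\nabla W(q)-\nabla W(\bar q))\ge\Lambda^{-1}|q-\bar q|^2 .
\end{equation}
\end{assumption}

\begin{remark}\label{rem:hess}
This is a quantitative form of \cite[Assumption 2]{SPS}. Suppose that $|\bar\eta|_\infty<\pi/2$, $|\bar E|_\infty\le\Lambda$ and $\nabla^2W(\bar q)\ge\Lambda^{-1}I$. Each row of the Hessian has $O(1)$ nonzero entries, so near $\bar q$ the Hessian changes by $O(|q-\bar q|_\infty)$ in operator norm. Assumption \ref{as:well} then holds with a larger constant that depends only on $\Lambda$.
\end{remark}

\subsection{Transient stability problem}
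Introduce the deviations
\[
\theta=\delta-\bar\delta,\quad e=E-\bar E,\quad p^1=P_g-\bar P_g,\quad p^2=\bar P_d-P_d,\quad \mu=\lambda-\bar\lambda,\quad \nu=v-\bar v .
\]
The vector $\bar v$ is determined only up to $\ker D_c$, and $\ker D_c$ is complementary to $\im(\tau_v^{-1}D_c^T)$. Without loss of generality we may therefore write $\nu=-\tau_v^{-1}D_c^T\psi$ with $\dot\psi=\mu$. The accumulated price deviation $\psi$ is the market's counterpart of the angle $\theta$.

Put $p=p^1+p^2$, $\tilde q=q-\bar q=(D^T\theta,e)$, $(f,g)=\nabla W(q)-\nabla W(\bar q)$, $\tau_1=\tau_g$ and $\tau_2=\tau_d$. In the state $x=(\theta,\w,e,p^1,p^2,\psi,\mu)$, system \eqref{eq:model} reads
\begin{equation}\label{eq:shift}
\begin{aligned}
\dot\theta&=\w, & M\dot\w&=-Df-A\w+p, & \dot e&=-R_qg,\\
\dot\psi&=\mu, & \tau_\lambda\dot\mu&=D_c\nu-p, & \tau_\sigma\dot p^\sigma&=-\phi^\sigma(p^\sigma)+\mu-\w\quad(\sigma=1,2).
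\end{aligned}
\end{equation}
The maps $\phi^\sigma$ act componentwise and vanish at zero. Their slopes lie in $[\Lambda^{-1},\Lambda]$ and their second derivatives are bounded by $\Lambda$.

An initial state is called \emph{securely attracted} if $|\eta(t)|_\infty\le\pi$ for all $t\ge0$ and $(\tilde q,\w,p^1,p^2,\nu,\mu)\to0$. The optimal operating point is then reached without a pole slip. The maximum norm of $x$ is a natural measure of a disturbance. By Gronwall's inequality, small forcing terms of size $\varepsilon$ acting at all buses for one unit of time move the system from equilibrium to a state with $|x|_\infty=O(\varepsilon)$.

Let $\bar W_\alpha(q)=W_\alpha(q)-W_\alpha(\bar q)-\nabla W_\alpha(\bar q)^T\tilde q$ and $\bar W=\sum_\alpha\bar W_\alpha$. The \emph{critical energy} is
\[
\Hc=\min\{\bar W(q): q\in\partial\B,\ \eta\in\im D^T\}.
\]
Integrating \eqref{eq:mono} along rays gives $\bar W\ge|\tilde q|^2/(2\Lambda)$ on $\B$, so $\Hc\ge c$. Moving a single voltage to its bound shows that $\Hc\le K$. The classical criterion certifies the states with $q\in\B$ whose shifted Hamiltonian $\bar H$, defined in \eqref{eq:H} below, is less than $\Hc$.

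\section{Local energy criterion}\label{sec:local}
\subsection{Local energy functions}
Fix a bus $i$ and a scale $r\in[1,\infty]$. The distance of an edge from $i$ is the smaller of the distances of its ends. Give each bus and edge $\alpha$ the weight $w_\alpha=\exp(-\dist(i,\alpha)/r)$. Write $\ip ab=\sum_\alpha w_\alpha a_\alpha b_\alpha$, and denote the associated norm by $\|\cdot\|_{i,r}$ or simply $\|\cdot\|$.

Neighboring weights have ratio $1+O(1/r)$. Hence $D$, $D_c$ and their transposes have norm $O(1)$, and
\begin{equation}\label{eq:parts}
\ip a{D^Tb}=\ip{Da}b+O(r^{-1}\|a\|\|b\|),
\end{equation}
and likewise for $D_c$. Define $\bar W_{i,r}=\sum_\alpha w_\alpha\bar W_\alpha$ and the \emph{local energy}
\begin{equation}\label{eq:H}
\bar H_{i,r}=\bar W_{i,r}+\tfrac12\Big(\ip\w{M\w}+\ip\nu{\tau_v\nu}+\ip\mu{\tau_\lambda\mu}+\sum_\sigma\ip{p^\sigma}{\tau_\sigma p^\sigma}\Big),\qquad \bar H:=\bar H_{i,\infty}.
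\end{equation}
On $\B$ the second derivatives of each $W_\alpha$ are $O(1)$, so that
\[
\sum_\alpha w_\alpha|\bar W_\alpha|\le K\|\tilde q\|^2,\qquad \|f\|+\|g\|\le K\|\tilde q\|,\qquad \bar H_{i,r}\le K\|x\|^2 .
\]
Individual terms $\bar W_\alpha$ may be negative. The first lemma shows that slowly varying weights nevertheless preserve positivity.

\begin{lemma}\label{lem:pos}
There is $r_0=r_0(\Lambda)$ such that for $r\ge r_0$ and all $q\in\B$,
\[
\bar W_{i,r}(q)\ge c\|\tilde q\|^2,\qquad \ip{\tilde q}{(f,g)}\ge c\|\tilde q\|^2 .
\]
\end{lemma}
\begin{proof}
For $s\in(0,1)$, let $q^s\in\B$ be obtained from $q$ by resetting to $\bar q_\alpha$ every coordinate with $w_\alpha\le s$. Then $\int_0^1|q^s-\bar q|^2ds=\|\tilde q\|^2$. Let $\Phi_\alpha$ be either $\bar W_\alpha$ or $\tilde q_\alpha(\partial_\alpha W(q)-\partial_\alpha W(\bar q))$. It depends on $O(1)$ coordinates next to $\alpha$, and is bounded by $K$ times the sum of their squared deviations. Outside a set of $s$ of length $O(w_\alpha/r)$, the value $\Phi_\alpha(q^s)$ equals $\Phi_\alpha(q)$ for $s<w_\alpha$ and zero for $s>w_\alpha$. Therefore
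\[
\sum_\alpha w_\alpha\Phi_\alpha(q)=\int_0^1\sum_\alpha\Phi_\alpha(q^s)\,ds+O(r^{-1}\|\tilde q\|^2).
\]
By Assumption \ref{as:well} the integral is at least $\|\tilde q\|^2/(2\Lambda)$. This gives both claims for large $r$.
\end{proof}

The next lemma shows that reaching $\partial\B$ near bus $i$ requires almost the full critical energy near that bus.

\begin{lemma}\label{lem:barrier}
Let $J\ge J_0(\Lambda)$ be an integer and let $r\ge\max\{r_0,8J^2\}$. Suppose that $q=\bar q+(D^T\theta,e)\in\B$, that $|\tilde q_\alpha|=\rho_\alpha$ for some $\alpha$ at distance zero from $i$, and that $\|\theta\|^2\le r^2/J^5$. Then $\bar W_{i,r}(q)\ge\Hc-K/J$.
\end{lemma}
\begin{proof}
We may assume $\bar W_{i,r}(q)\le\Hc$, so that $\|\tilde q\|^2\le K$ by Lemma \ref{lem:pos}. Put $h=\lfloor r/J^2\rfloor\ge8$. All weights within distance $(J+1)h$ of $i$ are at least $1-2/J$. Hence one of the shells
\[
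S=\{\alpha: lh\le\dist(i,\alpha)<(l+1)h\},\qquad 1\le l\le J,
\]
satisfies $\sum_{\alpha\in S}\tilde q_\alpha^2\le K/J$. Fix this shell. Call $\alpha$ \emph{inner} if $\dist(i,\alpha)<lh$, and \emph{outer} if $\dist(i,\alpha)\ge(l+1)h-1$. Every other term $W_\alpha$ involves only coordinates in $S$.

Let $\zeta$ be the function on the buses that equals $1$ up to distance $lh+2$, equals $0$ from distance $(l+1)h-2$ on, and is affine in the distance in between. Put $q'=\bar q+(D^T(\zeta\theta),\zeta e)$, with componentwise products. Then
\[
\sum_{\alpha\in S}(q'_\alpha-\bar q_\alpha)^2\le K/J+Kh^{-2}\|\theta\|^2\le K/J .
\]
The inner terms take the same values at $q'$ as at $q$, and the outer terms vanish at $q'$. For large $J$ we have $q'\in\partial\B$, and consequently
\[
\Hc\le\bar W(q')\le\sum_{\alpha\text{ inner}}\bar W_\alpha(q)+K/J .
\]
Next, let $q''\in\B$ be obtained from $q$ by resetting all coordinates that are not outer. The outer terms take the same values at $q''$ as at $q$, and the inner terms vanish at $q''$. Since inner weights are at least $1-2/J$,
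\[
\bar W_{i,r}(q)\ge\sum_{\alpha\text{ inner}}\bar W_\alpha(q)+\bar W_{i,r}(q'')-K/J .
\]
By Lemma \ref{lem:pos}, $\bar W_{i,r}(q'')\ge0$. Combining the last two inequalities proves the claim.
\end{proof}

\subsection{Dissipation inequalities}
Throughout this subsection $r\ge r_0$, and we consider a solution of \eqref{eq:shift} as long as $q\in\B$. Define
\[
\Di_0=\|\w\|^2+\|g\|^2+\|p^1\|^2+\|p^2\|^2,\qquad \Di=\Di_0+\|\mu\|^2 .
\]
The first estimate shows that energy needs a time of order $r^2$ to accumulate from distance $r$.

\begin{proposition}\label{prop:flux}
There is $\beta_0=\beta_0(\Lambda)>0$ such that for $0<\beta\le\beta_0$ the function
\[
\mathcal F=\bar H_{i,r}-\beta\ip\mu{\tau_gp^1}-\beta^{3/2}\ip{\tau_\lambda\mu}{D_c\nu}
\]
satisfies
\begin{equation}\label{eq:F}
|\mathcal F-\bar H_{i,r}|\le K\beta\bar H_{i,r}\le\tfrac12\bar H_{i,r},\qquad
\dot{\mathcal F}\le-c\beta\Di+\frac{K}{\beta r^2}\bar H_{i,r}.
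\end{equation}
In particular,
\begin{align}
\bar H_{i,r}(t)&\le(1+K\beta)\bar H_{i,r}(0)&&\text{for }t\le\beta^2r^2,\label{eq:short}\\
\int_0^t\Di\,ds&\le K\bar H_{i,r}(0)&&\text{for }t\le r^2.\label{eq:intD}
\end{align}
\end{proposition}
\begin{proof}
The first part of \eqref{eq:F} follows from Lemma \ref{lem:pos}. Each $\eta_k$ occurs only in $W_k$, and each $E_j$ occurs only in terms of weight $w_j(1+O(1/r))$. Thus
\[
\dot{\bar W}_{i,r}=\ip f{D^T\w}+\ip g{\dot e}+O(r^{-1}\|\tilde q\|\|g\|).
\]
Add the derivatives of the quadratic terms of \eqref{eq:H}. The interconnection terms cancel up to the error in \eqref{eq:parts}, which leaves
\[
\dot{\bar H}_{i,r}\le-c\Di_0+Kr^{-1}(\Di\bar H_{i,r})^{1/2}.
\]
With $y=D_c\nu$, equations \eqref{eq:shift} also give
\begin{align*}
\tfrac d{dt}\ip\mu{\tau_gp^1}&=\ip\mu{\mu-\w-\phi^1(p^1)}+\ip{\tau_\lambda^{-1}(y-p)}{\tau_gp^1}
\ge\tfrac12\|\mu\|^2-K\Di_0-K\|y\|\|p^1\|,\\
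\tfrac d{dt}\ip{\tau_\lambda\mu}y&=\ip{y-p}y-\ip{\tau_\lambda\mu}{D_c\tau_v^{-1}D_c^T\mu}\ge\tfrac12\|y\|^2-K\Di .
\end{align*}
Young's inequality gives $K\beta\|y\|\|p^1\|\le\frac12\beta^{3/2}\|y\|^2+K\beta^{1/2}\Di_0$. We obtain
\[
\dot{\mathcal F}\le-(c-K\beta^{1/2})\Di_0-(\tfrac12\beta-K\beta^{3/2})\|\mu\|^2+Kr^{-1}(\Di\bar H_{i,r})^{1/2}.
\]
For small $\beta$, another application of Young's inequality yields \eqref{eq:F}. Gronwall's inequality then gives \eqref{eq:short}, and also \eqref{eq:intD} on taking $\beta=\beta_0$.
\end{proof}

The second estimate shows that on the same time scale the local energy decays like $1/t$.

\begin{proposition}\label{prop:decay}
There is $\gamma=\gamma(\Lambda)>0$ with the following property. For every $K_0$ there are $r_1$ and $K_1$, depending only on $\Lambda$ and $K_0$, such that if $r\ge r_1$, $T\le r^2$ and
\begin{equation}\label{eq:chi}
q(t)\in\B,\qquad|\psi(t)-\theta(t)|_\infty\le K_0+\gamma t\qquad(0\le t\le T),
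\end{equation}
then
\begin{equation}\label{eq:decay}
(1+T)\bar H_{i,r}(T)+\|\theta(T)\|^2+\int_0^T(1+t)\Di\,dt\le K_1\|x(0)\|^2 .
\end{equation}
\end{proposition}
\begin{proof}
Put $\chi=\psi-\theta$, $\mathcal N=\|\theta\|^2+\|\psi\|^2$ and $S_\sigma=\diag_j\{1/(\phi^\sigma_j)'(0)\}$. Consider
\[
\mathcal Q=\ip\theta{M\w+\tfrac12A\theta}+\ip\psi{\tau_\lambda\mu}+\sum_\sigma\ip{S_\sigma\chi}{\tfrac12\chi-\tau_\sigma p^\sigma}.
\]
By Young's inequality, $c\mathcal N-K\bar H_{i,r}\le\mathcal Q\le K(\mathcal N+\bar H_{i,r})$. Since $\dot\chi-\tau_\sigma\dot p^\sigma=\phi^\sigma(p^\sigma)$,
\[
\dot{\mathcal Q}=-\ip\theta{Df}+\ip\psi{D_c\nu}+\sum_\sigma\ip\chi{S_\sigma\phi^\sigma(p^\sigma)-p^\sigma}+O(\Di).
\]
By Taylor's theorem the sum is $O(|\chi|_\infty\Di)$. By \eqref{eq:parts}, the first two terms equal
\[
-\ip{D^T\theta}f-\ip\nu{\tau_v\nu}+O\big(r^{-1}(\mathcal N\bar H_{i,r})^{1/2}\big).
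\]
Lemma \ref{lem:pos} gives $\ip{D^T\theta}f\ge c\|\tilde q\|^2-\ip eg\ge\frac c2\|\tilde q\|^2-K\Di$. Since $\bar H_{i,r}\le K(\|\tilde q\|^2+\|\nu\|^2+\Di)$, we conclude that
\[
\dot{\mathcal Q}\le-c\bar H_{i,r}+K(1+|\chi|_\infty)\Di+Kr^{-2}\mathcal N .
\]
Take $\beta=\beta_0$ and let $\mathcal L=(t_0+t)\mathcal F+L_0\mathcal Q$, where $1\le t_0\le r^2$. For $t\le T$, \eqref{eq:F} and \eqref{eq:chi} give
\[
\dot{\mathcal L}\le(K-cL_0)\bar H_{i,r}-\big[c(t_0+t)-KL_0(1+K_0+\gamma t)\big]\Di+KL_0r^{-2}\mathcal N .
\]
Choose $L_0\ge1$ so that the first coefficient is negative. Next choose $\gamma$ with $KL_0\gamma\le c/2$. Finally choose $t_0$ so large that the bracket is at least $c(1+t)/2$ and $\mathcal L\ge c\big((1+t)\bar H_{i,r}+\mathcal N\big)$. Put $r_1=\max\{r_0,\sqrt{t_0}\}$. Then
\[
\dot{\mathcal L}\le-c(1+t)\Di+Kr^{-2}\mathcal L,\qquad\mathcal L(0)\le Kt_0\|x(0)\|^2 .
\]
As $T\le r^2$, Gronwall's inequality yields \eqref{eq:decay}.
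\end{proof}

\subsection{Stability}
The two estimates complement each other. The first protects a line until a time of order $R^2$, where $R$ is the scale on which the energy is measured. The second takes over afterwards.

\begin{theorem}\label{thm:local}
For every $\Lambda$ and $\kappa\in(0,1)$ there are $R_0$ and $\varepsilon_0>0$ such that the following holds for every system satisfying Assumptions \ref{as:data} and \ref{as:well}. Let $R\ge R_0$. Suppose that $q(0)\in\B$, that $|x(0)|_\infty\le\Lambda$, and that for every bus $i$
\begin{enumerate}
\item[(a)] $\bar H_{i,R}(x(0))\le(1-\kappa)\Hc$,
\item[(b)] $\|x(0)\|_{i,r}^2\le\varepsilon_0r^2$ for all $r\ge R$.
\end{enumerate}
Then $q(t)$ stays in the interior of $\B$ and $x(0)$ is securely attracted. In addition, \eqref{eq:decay} holds with $K_1=K_1(\Lambda)$ for all $i$, all $T\ge0$ and all $r\ge\max\{R,\sqrt T\}$.
\end{theorem}
\begin{proof}
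Let $R_0\ge r_0$, and suppose that $q(t)\in\B$ on $[0,T]$. We first verify \eqref{eq:chi}. For $t\le T$, apply \eqref{eq:intD} at a bus $j$ with $r=\max\{R,\sqrt t\}$. Using (a) if $r=R$ and (b) otherwise, we find
\[
\int_0^t(\mu_j-\w_j)^2ds\le K(1+\varepsilon_0t).
\]
By the Cauchy--Schwarz inequality, $|\psi_j(t)-\theta_j(t)|\le2\Lambda+K\sqrt t+K\sqrt{\varepsilon_0}\,t$. If $K\sqrt{\varepsilon_0}\le\gamma/2$, this gives \eqref{eq:chi} with $K_0=K_0(\Lambda)$. Take $R_0\ge r_1$. Then \eqref{eq:decay} holds at every bus for all $r\ge\max\{R,\sqrt T\}$.

Choose $\beta\le\min\{\beta_0,1\}$ so that $K\beta\le\kappa/2$ in \eqref{eq:short}. Choose $J$ so that $K/J\le\kappa\Hc/4$ in Lemma \ref{lem:barrier}, and let $R_0\ge8J^2$. Since $\Hc\ge c$, these choices depend only on $\Lambda$ and $\kappa$. Suppose now that $T\ge0$ is the first time at which $q\in\partial\B$. Let $|\tilde q_\alpha(T)|=\rho_\alpha$, and let $i$ be a bus at distance zero from $\alpha$.

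If $T\le\beta^2R^2$, then (a) and \eqref{eq:short} give $\bar H_{i,R}(T)\le(1-\kappa/2)\Hc$. By (b) and \eqref{eq:decay}, $\|\theta(T)\|_{i,R}^2\le K_1\varepsilon_0R^2$. If $K_1\varepsilon_0\le J^{-5}$, Lemma \ref{lem:barrier} gives $\bar H_{i,R}(T)\ge(1-\kappa/4)\Hc$, which is a contradiction.

If $T>\beta^2R^2$, take $r=\max\{R,\sqrt T\}$. Then Lemma \ref{lem:pos}, (b) and \eqref{eq:decay} give
\[
c\Lambda^{-2}\le\bar H_{i,r}(T)\le K_1\varepsilon_0r^2/T\le K_1\varepsilon_0/\beta^2 .
\]
This is again a contradiction for small $\varepsilon_0$. Hence $q$ never reaches $\partial\B$.

To prove convergence, use \eqref{eq:F} with $r=\infty$ and $\beta=\beta_0$, so that $\dot{\mathcal F}\le-c\Di$. The variables $(\tilde q,\w,p^1,p^2,\nu,\mu)$ obey an autonomous system and remain bounded. By LaSalle's principle they approach an invariant set on which $\Di=0$. On this set \eqref{eq:shift} gives $Df=0$ and $D_c\nu=0$. Since $\eta-\bar\eta\in\im D^T$ and $g=0$, the left-hand side of \eqref{eq:mono} vanishes, and so $\tilde q=0$. Since $\nu\in\im(\tau_v^{-1}D_c^T)$, also $\nu=0$.
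\end{proof}

\begin{remark}
For a fixed network and a fixed state, enlarge $\Lambda$ so that $|x(0)|_\infty\le\Lambda$, and let $R\to\infty$. Condition (b) then holds automatically, and (a) becomes $\bar H<\Hc$ for a suitable $\kappa$. Theorem \ref{thm:local} thus contains the classical criterion, with the same critical energy.
\end{remark}

\section{The role of the network dimension}\label{sec:dim}
We say that the network has \emph{growth exponent $d$} if
\[
\#\{j:\dist(i,j)\le r\}\le\Lambda r^d\qquad\text{for all }i\text{ and all }r\ge1 .
\]
Summing over shells then gives $\sum_j\exp(-\dist(i,j)/r)\le K\min\{r^d,n\}$. A network with a growth exponent below two also has growth exponent two. So does a network whose buses lie in the plane with bounded density and whose lines and communication links have bounded length.

\subsection{Size-independent region of attraction}
The factor $r^2$ in condition (b) exactly matches the volume of a two-dimensional ball. This leads to the following bound.

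\begin{theorem}\label{thm:radius}
Let Assumptions \ref{as:data} and \ref{as:well} hold, and let the network have growth exponent $d\ge2$. Put $\varepsilon=n^{1/2-1/d}|x(0)|_\infty$. If $\varepsilon\le c$, then $x(0)$ is securely attracted, and for all $T\ge0$ and all buses $i$
\[
|(\tilde q,\w,p^1,p^2,\nu,\mu)(T)|_\infty\le K\varepsilon,\qquad
\int_T^{2T}\big(\w_i^2+\mu_i^2+(p_i^1)^2+(p_i^2)^2\big)dt\le K\varepsilon^2 .
\]
In particular, for $d=2$ none of these statements depends on $n$.
\end{theorem}
\begin{proof}
Since $\min\{r^d,n\}\le r^2n^{1-2/d}$, we have $\|x(0)\|_{i,r}^2\le K\varepsilon^2r^2$ for all $r\ge1$. For small $\varepsilon$, Theorem \ref{thm:local} therefore applies with $\kappa=1/2$ and $R=R_0$. Use \eqref{eq:decay} at the times $T$ and $2T$ with $r^2=\max\{R_0^2,2T\}$. Its right-hand side is at most $K\varepsilon^2(1+T)$. Dividing by $1+T$ and using Lemma \ref{lem:pos} gives both bounds.
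\end{proof}

For $d=2$, the root-mean-square frequency and price errors over $[T,2T]$ are thus $O(|x(0)|_\infty/\sqrt T)$ at every bus, however large the grid is.

\subsection{Simultaneous faults}
Theorem \ref{thm:local} also covers large disturbances. By a \emph{fault at bus $i$ with margin $\kappa$} we mean a state $x$ that vanishes beyond distance $\Lambda$ from $i$ and satisfies $|x|_\infty\le\Lambda$, $q\in\B$ and $\bar H(x)\le(1-\kappa)\Hc$.

\begin{theorem}\label{thm:faults}
For every $\Lambda$ and $\kappa\in(0,1)$ there are $L$ and $\varepsilon>0$ with the following property. Let Assumptions \ref{as:data} and \ref{as:well} hold, and let the network have growth exponent two. Let $x^1,\dots,x^N$ be any number of faults with margin $\kappa$, at buses $i_1,\dots,i_N$ with mutual distances at least $L$. If $|x^0|_\infty\le\varepsilon$, then $x(0)=x^0+x^1+\dots+x^N$ is securely attracted.
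\end{theorem}
\begin{proof}
For a single fault $|\tilde q|^2\le K$. Hence $\bar W$ increases by $O(s-1)$ along the ray $\bar q+s\tilde q$, $s\ge1$, and the ray cannot meet $\partial\B$ before $s=1+c\kappa$. Every coordinate of a fault therefore stays at distance $c\kappa$ from its bound. For large $L$ no term of \eqref{eq:H} involves two faults. It follows that $q(0)\in\B$ for small $\varepsilon$.

Fix a bus $i$ and put $s_r=\sum_l\exp(-\dist(i,i_l)/r)$. We claim that $s_r\le1+Kr^2/L$, which is trivial for $N\le1$. For $N\ge2$, the balls of radius $L/4$ around the $i_l$ are disjoint and contain at least $L/4$ buses each. All $i_l$ but at most one satisfy $\dist(i,i_l)\ge L/2$. For these, every bus $j$ in the ball around $i_l$ has $\dist(i,j)\le2\dist(i,i_l)$. Thus
\[
s_r\le1+\frac4L\sum_j\exp\Big(-\frac{\dist(i,j)}{2r}\Big)\le1+\frac{Kr^2}L .
\]
On the support of one fault the weights are constant up to a factor $1+O(1/r)$. Moreover $\|x^0\|_{i,r}\le K\varepsilon r$. Consequently, for $r\ge R$,
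\begin{align*}
r^{-2}\|x(0)\|_{i,r}^2&\le K(R^{-2}+L^{-1}+\varepsilon^2),\\
\bar H_{i,R}(x(0))&\le s_R\big((1-\kappa)\Hc+K/R\big)+K\varepsilon R(\sqrt{s_R}+\varepsilon R).
\end{align*}
Choose first $R$ large, then $L$ large, and then $\varepsilon$ small. Theorem \ref{thm:local} applies with $2\Lambda$ and $\kappa/2$ in place of $\Lambda$ and $\kappa$.
\end{proof}

\subsection{Loss of synchronism above dimension two}
It remains to show that the exponent two is a property of the system and not of the proof. Suppose that the costs are quadratic, with $\phi_i^\sigma(p)=2p/G_i$. For slow motions, \eqref{eq:shift} then gives $p\approx G(\dot\psi-\dot\theta)$, and the system behaves like an RC circuit with node voltages $\theta_i$ and $\psi_i$. The damping $A_i$ is a capacitor from $\theta_i$ to ground, and $G_i$ is a capacitor between $\theta_i$ and $\psi_i$. Such a circuit can amplify voltages \cite{Epstein}. Above dimension two there is enough room to connect many amplifying stages in series.

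We start with the idealized circuit. For $\alpha>0$ let
\[
(A_j,G_j,Y_j)=\begin{cases}(1,\ \alpha,\ \diag(1,\alpha))&j\text{ even},\\ (\alpha,\ 1,\ \diag(\alpha,\alpha^{-1}))&j\text{ odd},\end{cases}
\qquad \mathcal A_j=\begin{bmatrix}A_j+G_j&-G_j\\-G_j&G_j\end{bmatrix}.
\]
For integers $b$ and $h$, consider the chain
\begin{equation}\label{eq:chain}
\mathcal A_ju_j'=Y_j(u_{j+1}-u_j)-b^{-1}Y_{j-1}(u_j-u_{j-1}),\qquad u_j\in\mathbb R^2,\quad 0\le j\le h .
\end{equation}
The first term on the right is omitted for $j=h$ and the second for $j=0$. Let $y$ denote the first entry of $u_0$.

\begin{lemma}\label{lem:chain}
There are $\alpha$ and $b$ with the following property, in which $K$ is an absolute constant. For all large $\Theta$ and $t_*=20\log\Theta$, there are $h\le K\log\Theta$ and a solution of \eqref{eq:chain} such that
\[
\max_j|u_j(0)|\le K/\Theta,\qquad y(t_*)\ge\Theta-1,\qquad\int_0^{t_*}|y'|\,dt\le K\Theta .
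\]
\end{lemma}
\begin{proof}
First let $h=\infty$. We look for a solution $e^{st}z_j$ with $s=\frac1{10}+\mathrm i$ and a bounded sequence $z_j\in\mathbb C^2$. With $F_0=0$ and $F_j=Y_{j-1}(z_j-z_{j-1})$, equation \eqref{eq:chain} becomes
\[
F_{j+1}=s\mathcal A_jz_j+F_j/b,\qquad z_{j+1}=z_j+Y_j^{-1}F_{j+1}.
\]
Two steps, starting from an even $j$, define a linear map $\mathsf T$ of $(z,F)\in\mathbb C^4$ that depends continuously on $1/b$. At $1/b=0$ the image does not depend on $F$, and $z$ is multiplied by $\Pi=(I+sY_1^{-1}\mathcal A_1)(I+sY_0^{-1}\mathcal A_0)$. As $\alpha\to0$, direct computation gives
\[
\Pi^{-1}\to\frac1{(1+s)^2}\begin{bmatrix}1+s&0\\s&1+s\end{bmatrix}\begin{bmatrix}0&1\\0&1\end{bmatrix}
=\frac1{(1+s)^2}\begin{bmatrix}0&1+s\\0&1+2s\end{bmatrix}.
\]
The limit has eigenvalues $0$ and $(1+2s)/(1+s)^2$, the latter with eigenvector $(1+s,1+2s)$. Note that
\[
|1+2s|^2=5.44>4.8841=|1+s|^4 .
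\]
We can therefore fix $\alpha$ such that $\Pi$ has one eigenvalue outside the unit circle and one inside, the latter with an eigenvector $z^*$ whose first entry is nonzero.

At $1/b=0$ the map $\mathsf T$ is thus hyperbolic, with stable subspace $\mathbb Cz^*\times\mathbb C^2$. For large $b$ the stable subspace is still three-dimensional, so it contains a unit vector $(z_0,0)$. As $b\to\infty$, every limit point of $z_0$ is a nonzero multiple of $z^*$. Fix $b$ such that the first entry of $z_0$ is nonzero. The resulting sequence $z_j$ is bounded, and we scale it so that this entry equals $\exp(-\mathrm it_*)$.

The real solution $u_j=\Theta^{-1}\operatorname{Re}(e^{st}z_j)$ has $|u_j(0)|\le K/\Theta$, $y(t_*)=\Theta$ and $\int_0^{t_*}|y'|\,dt\le K\Theta$. Now solve the chain of length $h$ with the same initial values. Both generators are bounded in the maximum norm and couple only neighbors. Hence the two Taylor series of $y$ agree up to order $h$. On $[0,t_*]$ the differences in $y$ and in $y'$ are therefore at most
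\[
K\sum_{m\ge h}\frac{(Kt_*)^m}{m!}\le K2^{-h}e^{2Kt_*}.
\]
This is at most one for a suitable $h=O(\log\Theta)$.
\end{proof}

We now realize this chain with buses and lines whose parameters are uniformly bounded.

\begin{theorem}\label{thm:sharp}
For every $d>2$ there are $\Lambda$ and $c>0$, and systems with arbitrarily large $n$, that have growth exponent $d$, satisfy Assumptions \ref{as:data} and \ref{as:well}, and have the following property. Some solution with $|x(0)|_\infty\le n^{-c}$ satisfies $|\eta_k(t)|>\pi$ for some line $k$ and some $t>0$.
\end{theorem}
\begin{proof}
It suffices to treat $2<d\le3$. Take $\Theta$ large and apply Lemma \ref{lem:chain}. Let $\ell$ be a power of two, and put $a=\lceil\ell^{d/4}\rceil$ and $T=\ell a^2$. In this proof, constants depend only on $d$.

Call a quantity \emph{moderate} if it is at most $\Theta^K$. Write $o(1)$ for a quantity bounded by $\Theta^K\ell^{-c}$. The numbers $t_*$ and $b^h$ are moderate, and so are $u_j,u_j',u_j''$ on $[0,t_*]$. The ratios $a/\ell$, $\ell/a^2$ and $T/\ell^d$ are $o(1)$. We let $\ell$ be the least power of two above $\Theta^{K'}$, where the constant $K'$ is so large that every $o(1)$ term below tends to zero as $\Theta\to\infty$.

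\emph{Step 1: The network.} It is assembled from the following pieces.
\begin{itemize}
\item A \emph{cluster} is the spanning tree of the $a\times a$ grid formed by the first row and all columns. A corner is its \emph{junction}, and every bus of the cluster is within distance $2a$ of it.
\item A \emph{link} is a path of $\ell$ edges.
\item A \emph{cascade} is obtained from the complete $b$-ary tree of depth $h$ by replacing vertices by clusters and edges by links between junctions. Buses in clusters of depth $j$ have parameters $A_j$ and $G_j$. Edges of links from depth $j$ to depth $j+1$ have $\diag(B_k,\tau_{vk}^{-1})=Y_j/b$.
\item A \emph{funnel} is a rooted tree of depth $\ell$ in which all buses of one level have equally many children. The number $m_l$ of buses at level $l$ is the largest power of two not exceeding $\min\{\ell,(l+1)^{d-1}\}$.
\end{itemize}
For large $\ell$ we have $m_l=\ell$ whenever $l\ge\ell/2$. Moreover
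\begin{equation}\label{eq:funnel}
m_{l+l'}/m_l\le2(l'+1)^{d-1},\qquad\sum_{l=1}^\ell m_l^{-1}\le K,
\end{equation}
where the second bound uses $d>2$.

A \emph{half} is a funnel in which each of the $\ell$ leaves is identified with the top junction of its own cascade. Take two halves and join their roots by one more link, the \emph{bridge}. The resulting tree is the communication graph. The physical graph is the same tree with one additional line $k_0$ between the two roots.

Let $C_i(P)=P+(P-1)^2/G_i$ and $U_i(P)=P-(P-1)^2/G_i$. Let all $X_i$ equal a constant $X$ such that $1/X$ exceeds six times the total susceptance at any bus. All parameters not yet specified equal one. There is an equilibrium with $\bar\eta=0$ and $\bar v=0$ in which all voltages, prices, generations and demands equal one. At this equilibrium
\begin{equation}\label{eq:W0}
\bar W=\sum_i\frac{e_i^2}{2X}+\sum_{k=(i,j)}B_k\Big(\tfrac12(e_i-e_j)^2+E_iE_j(1-\cos\eta_k)\Big).
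\end{equation}
Its Hessian at the equilibrium is at least $cI$. By Remark \ref{rem:hess}, both assumptions hold with $\Lambda$ independent of $\Theta$.

We next check the growth condition. The ratio $n/T$ is moderate, so $n\le\ell^d$. This settles all $r\ge\ell/4$. Distinct junctions are at distance at least $\ell$. A ball of radius $r<\ell/4$ therefore contains at most one junction and meets $O(1)$ pieces. It contains $O(r)$ buses of any link and $O(r^2)$ buses of any cluster. Its part in a funnel has diameter at most $2r$, and so lies within $2r$ generations below one bus. By \eqref{eq:funnel} this part has $O(r^d)$ buses.

\emph{Step 2: A reference motion.} For $0\le t\le t_*T$, let $(\hat\theta,\hat\psi)$ equal $u_j(t/T)$ on the clusters of depth $j$ in the first half, and $u_0(t/T)$ on its funnel. Let it vanish on the second half, and interpolate linearly along all links. Denote its time derivative by $(\hat\w,\hat\mu)$. Put $\hat p^1=\hat p^2=\frac12G(\hat\mu-\hat\w)$ on clusters and $\hat p^\sigma=0$ elsewhere, and let $\hat p=\hat p^1+\hat p^2$.

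On the links of the cascades put $\hat f=BD^T\hat\theta$ and $\hat\nu=-\tau_v^{-1}D_c^T\hat\psi$, where $B=\diag\{B_k\}$. Let these flows vanish on the funnels, on the bridge and on $k_0$. Inside a cluster, let them be the flows that distribute the net inflow at the junction equally over the $a^2$ buses. Equation \eqref{eq:chain} then says exactly that
\begin{equation}\label{eq:balance}
D\hat f=\hat p-A\hat\w,\qquad D_c\hat\nu=\hat p\qquad\text{at cluster buses}.
\end{equation}
At all other buses $D\hat f=D_c\hat\nu=0$.

Up to moderate factors there are $\ell$ links and $\ell$ clusters, and every flow is at most $1/\ell$. Hence $|\hat f|$, $|\hat\nu|$ and $\ell|\hat f|_\infty$ are moderate. The flow in a cluster is an average of flows along paths of length at most $2a$. The restrictions of $\hat f$ and $\hat\nu$ to all clusters thus have squared norm at most a moderate multiple of $a/\ell$, which is $o(1)$. The same bounds hold for the time derivatives, with an extra factor $1/T$.

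Start \eqref{eq:shift} from $\theta(0)=\hat\theta(0)$ and $\psi(0)=\hat\psi(0)$, with all other components of $x(0)$ equal to zero. Since $n\le\ell^d$ is moderate, $|x(0)|_\infty\le K/\Theta\le n^{-c}$. Suppose, for a contradiction, that $|\eta(t)|_\infty\le\pi$ on $[0,t_*T]$.

By the choice of $X$, the derivative $\dot e_i$ points inward on each face of the cube $|e|_\infty\le\frac12$. So $e$ stays in this cube, and \eqref{eq:W0} gives $\bar W\ge c|\tilde q|^2$. The total energy $\bar H$ is nonincreasing and initially moderate. Hence the Euclidean norms of $\eta,e,f,g,\w,p^\sigma,\nu,\mu$ remain moderate.

\emph{Step 3: Relative energy.} In the coordinates $\xi=(\eta,\w,e,p^1,p^2,\tau_v\nu,\mu)$, system \eqref{eq:shift} has the port-Hamiltonian form $\dot\xi=(\mathcal J-\mathcal R)\nabla\bar H$. Here $\mathcal J$ is constant and skew-symmetric, and
\[
\nabla\bar H=(f,\w,g,p^1,p^2,\nu,\mu),\qquad\mathcal R=\diag(0,A,I,2G^{-1},2G^{-1},0,0).
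\]
Let $Q=\nabla^2\bar H(0)$, $\hat z=(\hat f,\hat\w,0,\hat p^1,\hat p^2,\hat\nu,\hat\mu)$ and $\hat\xi=Q^{-1}\hat z$. Define
\[
V=\bar H(\xi)-\hat z^T\xi+\tfrac12\hat z^T\hat\xi,\qquad\zeta=\nabla\bar H(\xi)-\hat z,\qquad\varrho=(\mathcal J-\mathcal R)\hat z-\dot{\hat\xi}.
\]
The norm $|\zeta|$ is moderate, and differentiation gives
\begin{equation}\label{eq:rel}
\dot V=-\zeta^T\mathcal R\zeta+\zeta^T\varrho+\dot{\hat\xi}^{\,T}(\nabla\bar H(\xi)-Q\xi).
\end{equation}
By \eqref{eq:balance}, the residual $\varrho$ consists of the following three parts.
\begin{itemize}
\item The $\eta$-entry of line $k_0$ is $\pm y'(t/T)/T$. It is multiplied by $f_{k_0}=O(1)$. By Lemma \ref{lem:chain}, it contributes at most $K\Theta$ to the integral of \eqref{eq:rel}.
\item At buses outside the clusters, the $\w$- and $p^\sigma$-entries contain $-A\hat\w$ and $\hat\mu-\hat\w$. The squared norm of these terms is at most a moderate multiple of $\ell^2/T^2$, which is $o(1)/T$. As $\mathcal R$ is positive definite on these entries, they contribute at most $\frac12\zeta^T\mathcal R\zeta+o(1)/T$ to $\dot V$.
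\item The rest has norm $o(1)/T$. It consists of $-\dot{\hat\w}$, $-\dot{\hat p}^\sigma$ and $-\dot{\hat\mu}$, whose norms are at most a moderate multiple of $\sqrt n/T^2$, and of the edge entries $D^T\hat\w-B^{-1}\dot{\hat f}$ and $-D_c^T\hat\mu-\tau_v\dot{\hat\nu}$. Apart from $k_0$, these edge entries vanish outside the clusters and the bridge. On the clusters they were estimated in Step 2. On the bridge their norm is at most a moderate multiple of $1/(T\sqrt\ell)$.
\end{itemize}
Only the $\eta$-entries contribute to the last term of \eqref{eq:rel}. Since $|f_k-B_k\eta_k|\le K(\eta_k^2+e_i^2+e_j^2)$ for $k=(i,j)$, this term is at most $K|\dot{\hat f}|_\infty\bar H=o(1)/T$.

At $t=0$ we have $e=0$ and therefore $\bar H\le\frac12\xi^TQ\xi$. Hence $V(0)\le\frac12(\xi-\hat\xi)^TQ(\xi-\hat\xi)\le Ky(0)^2+o(1)$. Integrating \eqref{eq:rel} now gives
\begin{equation}\label{eq:Vup}
V(t_*T)+c\int_0^{t_*T}|\w-\hat\w|^2dt\le K\Theta .
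\end{equation}

For a lower bound on $V$, use \eqref{eq:W0} and drop nonnegative squares. This gives $V\ge\sum_kV_k$, where
\[
V_k=B_kE_iE_j(1-\cos\eta_k)-\hat f_k\eta_k+\hat f_k^2/(2B_k),\qquad k=(i,j).
\]
The first term is at least $c\eta_k^2$. Thus $V_k\ge c\eta_k^2$ on the funnels, and $V_k\ge0$ unless $|\eta_k|\le K|\hat f_k|$. In the latter case, Taylor expansion and completing the square give $V_k\ge-K(|e_i|+|e_j|+\hat f_k^2)\hat f_k^2$. The negative contributions therefore total at most
\[
K|\hat f|_\infty|\hat f|\,\big(|e|+|\hat f|_\infty|\hat f|\big)=o(1).
\]
Together with \eqref{eq:Vup}, we obtain
\begin{equation}\label{eq:two}
\sum_{k\text{ in a funnel}}\eta_k(t_*T)^2+\int_0^{t_*T}|\w-\hat\w|^2dt\le K\Theta .
\end{equation}

\emph{Step 4: The slip.} Consider one half at time $t_*T$. Its $\ell$ top clusters contain $T$ buses. By \eqref{eq:two} and the Cauchy--Schwarz inequality, the mean of $\theta-\hat\theta$ over these buses is $O(\sqrt{t_*\Theta})$. The mean of $\theta$ over these buses differs from its mean over the leaves of the funnel by at most $\sqrt{2a/\ell}\,|\eta|=o(1)$. By \eqref{eq:funnel} and \eqref{eq:two}, the mean over the leaves differs from the value at the root by at most
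\[
\sum_{l=1}^\ell\frac1{m_l}\sum_{k\text{ entering level }l}|\eta_k|\le\Big(\sum_{l=1}^\ell m_l^{-1}\Big)^{1/2}\Big(\sum_{k\text{ in the funnel}}\eta_k^2\Big)^{1/2}\le K\sqrt\Theta .
\]
On the top clusters, $\hat\theta$ equals $y(t_*)\ge\Theta-1$ in the first half and zero in the second. Consequently
\[
|\eta_{k_0}(t_*T)|\ge\Theta-K\sqrt{\Theta\log\Theta}>\pi
\]
for large $\Theta$, which is the desired contradiction.
\end{proof}

\begin{remark}
The networks of Theorem \ref{thm:sharp} are planar graphs with a single cycle, and no line carries power at the equilibrium. The loss of synchronism is thus caused neither by loading nor by meshing, and planarity cannot replace the growth condition. The theorem asserts a pole slip. It does not exclude that the model resynchronizes afterwards.
\end{remark}

\section{Conclusions and future research}\label{sec:concl}
We have determined when a power network with primal-dual market dynamics has a transient stability margin that is independent of its size. For networks with growth exponent $d$ and uniformly bounded local data, such a margin is guaranteed if and only if $d\le2$. In that range the classical critical energy may be used at many separated locations at once. For $d>2$, the worst-case maximum-norm radius of secure attraction lies between two negative powers of $n$.

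The constants in Theorem \ref{thm:local} have not been optimized. For contingency screening one would like to compute them from local data, for example by semidefinite programming. The exact exponent of the worst-case radius for $d>2$ is also open. Finally, the model neglects line losses and capacity constraints, and it remains to be seen whether the local criterion extends to them.

\end{document}
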